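\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{condition}[thm]{Condition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Return to equilibrium in a magnetic field]
{Return to equilibrium for the Fokker--Planck operator with a magnetic field of arbitrary strength}
\author{Claude}
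\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the relaxation time of the kinetic Fokker--Planck operator with a bounded electric field and a magnetic field satisfying $|\nabla B|\le M\la B\ra$, up to constants that do not depend on the size of $B$. The resolvent has the same size as that of a non-self-adjoint diffusion operator in the space variable, which takes the place of the Witten Laplacian. This gives a variational formula for the relaxation time and a necessary and sufficient condition for exponential return to equilibrium. For a nonvanishing solenoidal Lipschitz field $\lambda B_0$ on the torus, the relaxation time lies between $(\log\lambda)^2$ and $\lambda^2$, and both orders occur. It is of order $\lambda^2$ if and only if $B_0$ can balance a nonconstant pressure with a square integrable current.
\end{abstract}

\maketitle

\section{Introduction and main results}

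\subsection{Introduction}
The kinetic Fokker--Planck equation governs the distribution of particles in a heat bath. In the absence of a magnetic field, F.~H\'erau and F.~Nier \cite{HeN} bounded its rate of return to equilibrium from above and from below in terms of the spectral gap of the Witten Laplacian; see also \cite{HN,DMS}. A magnetic field changes neither the equilibrium nor the Witten Laplacian. It can nevertheless slow down the relaxation enormously, which is the principle of magnetic confinement.

For the magnetic operator on the torus, Z.~Karaki proved exponential convergence in \cite{K1} and, for Lipschitz fields, a maximal estimate in \cite{K2}. The constants depend on the size of the field. Estimates in the whole space were obtained by Helffer--Karaki \cite{HK} and Li--Zeng \cite{LZ} when the magnetic field is controlled by the electric one. For a constant planar field of strength $\lambda$ and a quadratic potential, the spectral gap is computed in \cite{K3} and is of order $\lambda^{-2}$. The limit $\lambda\to\infty$ has been studied on the time scale $\lambda$ by Herda--Rodrigues \cite{HR} for uniform fields and by Bostan--Vu \cite{BV} for curved ones. These works do not determine how long the return to equilibrium takes in a strong nonuniform field.

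In this article we answer that question, up to multiplicative constants, at the Lipschitz regularity of \cite{K2}. We assume nothing about the dynamics of the field lines. They may be closed, fill invariant tori, or be chaotic.

\subsection{Statement of the results}
Let $\Omega$ be $\T^3=\R^3/\mathbb Z^3$ or $\R^3$, and write $\la B\ra=(1+|B|^2)^{1/2}$. The following condition is in force throughout.

\begin{condition}\label{cond}
The potential $V:\Omega\to\R$ and the field $B:\Omega\to\R^3$ are locally Lipschitz, $\mu=e^{-V}dx$ is a probability measure, and
\[
|\nabla V|\le M,\qquad |\nabla B|\le M\la B\ra\qquad\text{almost everywhere.}
\]
\end{condition}

There is no bound on $B$ itself. In particular, if $B_0$ is Lipschitz and has no zero on $\T^3$, all the fields $\lambda B_0$ satisfy the condition with the same $M$.

Let $\gamma$ be the standard Gaussian measure on $\R^3_v$. On $\cH=L^2(\mu\otimes\gamma)$ we consider
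\[
K=X-\Delta_v+v\cdot\nabla_v,\qquad X=v\cdot\nabla_x+(v\times B-\nabla V)\cdot\nabla_v ,
\]
defined by closure from $C_0^\infty$. It is maximally accretive (Appendix~\ref{app}). Conjugation by the square root of the equilibrium density turns it into $X-\Delta_v+v^2/4-3/2$, which for $V=0$ is the operator of \cite{K2}. We compare it with the operator
\begin{equation}\label{defH}
Hq=-\dv_\mu\big((I+B\times)^{-1}\nabla q\big),\qquad \dv_\mu j=e^{V}\dv(e^{-V}j),
\end{equation}
on $L^2(\mu)$. For $B=0$ this is the Witten Laplacian, up to conjugation.

\begin{notation}~
\begin{itemize}
\item $\la\cdot,\cdot\ra$ and $\|\cdot\|$ are the scalar product, linear in the first variable, and the norm of $\cH$. We regard $L^2(\mu)$ as a subspace of $\cH$, with orthogonal projection $\Pi f=\int f\,d\gamma$.
\item $\cH_0$ and $L^2_0$ are the subspaces of functions of mean zero. Operator norms of resolvents and semigroups are always taken on these subspaces.
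\item The \emph{relaxation time} is $\tau=\inf\{t\ge0:\|e^{-tK}\|\le e^{-1}\}$. It is finite if and only if $\|e^{-tK}\|$ decays exponentially.
\item $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Unless otherwise stated, $C$ depends only on $M$.
\end{itemize}
\end{notation}

Our main theorem is the following.

\begin{thm}\label{main}
There is a constant $C$, depending only on $M$, such that for all $z$ with $\Re z>0$,
\[
C^{-1}\big(1+\|(H+z)^{-1}\|\big)\le 1+\|(K+z)^{-1}\|\le C\big(1+\|(H+z)^{-1}\|\big).
\]
\end{thm}

The operator $H$ is known to describe the limit of small mass for a fixed field \cite{HMVW}. In Theorem~\ref{main} no limit is taken: the mass and the friction are equal to one, and the field is arbitrarily large.

The theorem leads to a formula for $\tau$ in which the velocity no longer appears. Set
\begin{equation}\label{defL}
\Lambda=\inf\Big\{\|j\|^2+\|\nabla q-j\times B\|^2+\|\dv_\mu j-i\kappa q\|\Big\},
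\end{equation}
where $\kappa\in\R$, $j\in L^2(\mu;\mathbb C^3)$, and $q\in H^1_{loc}\cap L^2_0$ with $\|q\|=1$. The last norm is not squared.

\begin{thm}\label{formula}
We have $\tau\asymp1+\Lambda^{-1}$, both sides being possibly infinite.
\end{thm}

\begin{cor}\label{cor}~
\begin{enumerate}
\item[i)] The return to equilibrium is exponential if and only if there is $P<\infty$ such that
\begin{equation}\label{poinc}
\int|q|^2d\mu\le P\int\frac{|\nabla q|^2+|B\cdot\nabla q|^2}{1+|B|^2}\,d\mu,\qquad\forall q\in H^1_{loc}\cap L^2_0 .
\end{equation}
The best constant $P$ satisfies $1+\sqrt P\lesssim\tau\lesssim1+P$.
\item[ii)] Let $(V',B')$ also satisfy Condition~\ref{cond}. Suppose that an orientation preserving bi-Lipschitz map $\Phi$ of $\Omega$ onto itself carries $\mu$ to $\mu'$ and preserves the magnetic flux, that is, $B'\circ\Phi=D\Phi\,B/\det D\Phi$. Then $\tau'\asymp\tau$, with constants depending only on $M$ and on the Lipschitz constants of $\Phi^{\pm1}$.
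\end{enumerate}
\end{cor}

By ii), the order of magnitude of $\tau$ in a strong field is unchanged when the field lines are deformed by an incompressible flow. We next identify the fields that confine best.

\begin{defi}
A \emph{pressure} for a field $B_0$ on $\T^3$ is a nonconstant real function $p\in H^1(\T^3)$ for which there is $J\in L^2(\T^3;\R^3)$ with
\begin{equation}\label{mhd}
J\times B_0=\nabla p,\qquad \dv_\mu J=0 .
\end{equation}
\end{defi}

For $V=0$ these are the equations of magnetohydrostatics \cite{KK,Gr}, without Amp\`ere's law $J=\curl B_0$.

\begin{thm}\label{strong}
Let $V$ and $B_0$ be Lipschitz on $\T^3$, with $B_0$ divergence free and nowhere zero. Let $\tau(\lambda)$ be the relaxation time for $B=\lambda B_0$, $\lambda\ge2$. Then, with constants depending on $V$ and $B_0$:
\begin{enumerate}
\item[i)] $(\log\lambda)^2\lesssim\tau(\lambda)\lesssim\lambda^2$.
\item[ii)] If $B_0$ admits a pressure, then $\tau(\lambda)\asymp\lambda^2$. If it does not, then $\tau(\lambda)=o(\lambda^2)$.
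\end{enumerate}
Moreover, for $V=0$ there is such a field $B_0$ with $\tau(\lambda)\asymp(\log\lambda)^2$.
\end{thm}

A pressure is a first integral of $B_0$, so ergodic fields have none. But the criterion is not one of integrability. We show in Proposition~\ref{tori} that a Cantor family of KAM tori is enough to carry a pressure, whereas a smooth foliation by invariant tori may carry none. The second example also shows that $H$ cannot be replaced by its self-adjoint part in Theorem~\ref{main}.

In the whole space we obtain a general obstruction.

\begin{thm}\label{nogap}
Let $\Omega=\R^3$ and assume Condition~\ref{cond}. If $\dv B=0$ and $|B(x)|\to\infty$ as $|x|\to\infty$, then $\tau=\infty$.
\end{thm}

Theorems~\ref{main} and \ref{formula} also hold in dimension two, with the same proofs (the vector field $Y_0$ below is then absent). We do not treat unbounded electric fields, nor the limit $\lambda\to\infty$ when $B_0$ has zeros.

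The proof of Theorem~\ref{main} tests the equation against functions of the guiding centre, a classical change of variables \cite{No}. We do not expand these functions in powers of the Larmor radius, because they may oscillate on that very scale. We compute their fluxes instead, and this needs only one derivative of $B$. The elliptic regularization in Lemma~\ref{reg} is borrowed from \cite{DMS}. Variational principles with a pair $(q,j)$ are familiar for convection--diffusion operators \cite{FP}, and the compactness argument for Theorem~\ref{strong}~ii) follows the idea of \cite{BHN}; see also \cite{CKRZ}. The role of Diophantine tori goes back to Grad \cite{Gr}; for anisotropic heat conduction, see \cite{DGG}. The logarithmic length scale of chaotic field lines appears in \cite{RR}.

\medskip
\noindent\textbf{Organization of the article:}
Section~\ref{s2} collects the facts we need on accretive operators and on $H$. Theorem~\ref{main} is proved in Section~\ref{s3}, and Theorem~\ref{formula} and its corollary in Section~\ref{s4}. Sections~\ref{s5} and \ref{s6} contain the proofs of Theorems~\ref{strong} and \ref{nogap}. The appendix deals with maximal accretivity.

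\section{Review of accretive operators and of the operator $H$}\label{s2}

In Sections~\ref{s2} and \ref{s3} the torus may have any side length. No constant depends on that length.

\subsection{Resolvent bounds and relaxation}
For a maximally accretive operator $S$ on a Hilbert space, let
\[
\Psi(S)=\inf\{\|(S-i\kappa)f\|:\kappa\in\R,\ f\in D(S),\ \|f\|=1\}.
\]
Accretivity gives $\|(S-i\kappa+a)f\|\ge\|(S-i\kappa)f\|$ for $a>0$. Hence $\Psi(S)^{-1}=\sup_{\Re z>0}\|(S+z)^{-1}\|$.

\begin{thm}[Wei \cite{We}]
For all $t\ge0$, $\|e^{-tS}\|\le e^{\pi/2-t\Psi(S)}$.
\end{thm}

We write $\Psi(K)$ and $\Psi(H)$ for the restrictions to $\cH_0$ and $L^2_0$. Since $\|(K+z)^{-1}\|\le\int_0^\infty\|e^{-tK}\|dt\le2\tau$ for $\Re z>0$, we get
\begin{equation}\label{wei}
\tfrac12\Psi(K)^{-1}\le\tau\le3\,\Psi(K)^{-1}.
\end{equation}
The function $f=|v|^2-3$ satisfies $Kf=2f-2v\cdot\nabla V$. Therefore $\Psi(K)\lesssim1$ and $\tau\gtrsim1$.

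Let $\cT$ be the space of locally Lipschitz functions $F(x,v)$ that vanish for $x$ outside a compact set and grow, together with their gradient, at most polynomially in $v$. Put $\|F\|_1=\|F\|+\|\nabla_vF\|$. By closure from $C_0^\infty$, for $f\in D(K)$ and $F\in\cT$,
\begin{equation}\label{weak}
\la Kf,F\ra=-\la f,XF\ra+\la\nabla_vf,\nabla_vF\ra .
\end{equation}
With the Gaussian Poincar\'e inequality we also have
\begin{equation}\label{energy}
\|f-\Pi f\|^2\le\|\nabla_vf\|^2=\Re\la Kf,f\ra .
\end{equation}
Finally, integration by parts in $v$ gives
\begin{equation}\label{flux}
\Pi XF=\dv_\mu\Pi(vF),\qquad\Pi(vF)=\Pi\nabla_vF,\qquad\forall F\in\cT .
\end{equation}

\subsection{The operator $H$ as a polynomial of vector fields}
Set
\[
\eps=\la B\ra^{-1},\qquad u=\eps B,\qquad A=\eps^2B .
\]
These are functions of $x$. They satisfy $|u|^2+\eps^2=1$, $|A|\le\eps$ and, by Condition~\ref{cond},
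\begin{equation}\label{coef}
|\nabla\eps|+|\nabla A|\lesssim\eps,\qquad|\nabla u|\lesssim1 .
\end{equation}
We introduce the vector fields $Y_0=u\cdot\nabla$ and $Y_k=\eps\partial_{x_k}$ for $k=1,2,3$, and the families $Y=(Y_0,\dots,Y_3)$ and $Y'=(Y_1,Y_2,Y_3)$. The integral on the right of \eqref{poinc} is $\|Yq\|^2$. Since $(I+B\times)^{-1}=\eps^2I+u\otimes u-A\times$, we have
\[
H=L+D,\qquad L=\sum_{k=0}^3Y_k^*Y_k,\qquad Dq=\dv_\mu(A\times\nabla q)=(\curl A-\nabla V\times A)\cdot\nabla q .
\]
The vector field $D$ is formally skew-adjoint, and \eqref{coef} gives
\begin{equation}\label{comm}
|Dq|+|[Y_j,Y_k]q|\lesssim|Y'q|,\qquad|(Y_k^*+Y_k)q|\lesssim|q| .
\end{equation}

Let $\cV=\{q\in L^2(\mu)\cap H^1_{loc}:Yq\in L^2(\mu)\}$. The $Y_k$ have bounded coefficients, so truncation and mollification show that $C_0^\infty$ is dense in $\cV$. We define $H$ by the form $\la Yp,Yq\ra+\la Dp,q\ra$ on $\cV$. By the Lax--Milgram lemma it is maximally accretive. Its adjoint is $L-D$, and $H1=H^*1=0$.

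Let $\Re z\ge0$ and $g=(H+z)^*q$. Pairing with $q$, we first take the real part and then use \eqref{comm}. This gives
\begin{equation}\label{Hest}
\|Yq\|^2\le\|g\|\,\|q\|,\qquad|z|\,\|q\|\lesssim\|g\|+\|Yq\| .
\end{equation}

We also need the self-adjoint operator $L'=\sum_{k=1}^3Y_k^*Y_k$, defined by its form in the same way. The next two lemmas are stated for $(L,Y)$. They hold for $(L',Y')$ with the same proofs.

\begin{lem}\label{max}
The space $C_0^\infty$ is a core for $L$, and
\[
\sum_{j,k}\|Y_jY_k\psi\|\lesssim\|L\psi\|+\|Y\psi\|,\qquad\forall\psi\in C_0^\infty .
\]
\end{lem}

\begin{proof}
The operator $L$ is locally uniformly elliptic with Lipschitz coefficients, so $D(L)\subset H^2_{loc}$. On $\R^3$, its commutator with a cut-off $\chi(x/R)$, applied to $\psi$, is $O(R^{-1})(|\psi|+|Y\psi|)$. Truncation and mollification prove the first claim.

By \eqref{comm}, for compactly supported Lipschitz functions $a,c$,
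\[
|\la Y_ja,Y_kc\ra-\la Y_ka,Y_jc\ra|\lesssim\|Ya\|\,\|c\| .
\]
Indeed this follows by integration by parts when $a$ is smooth, and then by density. Take $a=Y_j\psi$ and $c=Y_k\psi$, and put $\sigma^2=\sum_{j,k}\|Y_jY_k\psi\|^2$. Using \eqref{comm} again,
\[
\la Y_j^2\psi,Y_k^2\psi\ra=\|Y_jY_k\psi\|^2+O(\sigma\|Y\psi\|).
\]
We sum over $j,k$ and use $\|\sum_kY_k^2\psi\|\lesssim\|L\psi\|+\|Y\psi\|$.
\end{proof}

\begin{lem}\label{reg}
Let $p\in L^2(\mu)$ satisfy $|\la p,L\psi\ra|\le\delta(\|L\psi\|+\|Y\psi\|)$ for all $\psi\in C_0^\infty$. Then $\varphi=(1+L)^{-1}p$ satisfies $\|p-\varphi\|+\|Y\varphi\|\le2\delta$.
\end{lem}

\begin{proof}
By Lemma~\ref{max} we may take $\psi=\varphi$. We have $L\varphi=p-\varphi$ and $\la p,L\varphi\ra=\|L\varphi\|^2+\|Y\varphi\|^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

\subsection{Functions of the guiding centre}
Fix a smooth function $\theta$ with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define
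\[
\rho(x,v)=\theta\big(\eps(x)\la v\ra/c_0\big)\,v\times A(x),\qquad y=x+\rho(x,v),\qquad q^\sharp(x,v)=q(y).
\]
By \eqref{coef} we can choose $c_0=c_0(M)>0$ so small that $|\rho|+|\nabla_x\rho|\le1/2$. We also have
\begin{equation}\label{rho}
|\rho|+|\nabla_x\rho|\lesssim\eps|v|,\qquad|\nabla_v\rho|\lesssim\eps,\qquad|\nabla_v(\rho-v\times A)|\lesssim\eps^2\la v\ra ,
\end{equation}
because $1-\theta(\eps\la v\ra/c_0)\lesssim\eps\la v\ra$.

For fixed $v$ and $t\in[0,1]$, the map $x\mapsto x+t\rho(x,v)$ is a bi-Lipschitz bijection of $\Omega$, with uniform constants. The values of $\eps$, and those of $e^{-V}$, at $x$ and at $x+t\rho$ are comparable. Consequently, for every $v$,
\begin{equation}\label{shift}
\|q^\sharp(\cdot,v)\|_{L^2(\mu)}\asymp\|q\|,\qquad\|q^\sharp(\cdot,v)-q\|_{L^2(\mu)}\lesssim|v|\,\|Y'q\| .
\end{equation}

In the next two lemmas, $\varphi=\varphi(x)$ is any function in $L^2(\mu)\cap H^1_{loc}$ with $Y'\varphi\in L^2(\mu)$. The first lemma recovers the drift $D$ from the transport operator.

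\begin{lem}\label{perp}
For all $q\in\cV$,
\begin{gather}
\|q^\sharp-q\|+\|\nabla_vq^\sharp\|+\|Xq^\sharp\|\lesssim\|Yq\|,\label{perp1}\\
|\la\varphi,Xq^\sharp-Dq\ra|\lesssim\|Y'\varphi\|\,\|Yq\| .\label{perp2}
\end{gather}
\end{lem}

\begin{proof}
By density we may assume that $q$ is Lipschitz with compact support, so that $q^\sharp\in\cT$. The field $(v\times B)\cdot\nabla_v$ annihilates the cut-off in $\rho$, and
\[
v+(v\times B)\times A=(u\cdot v)\,u+\eps^2v .
\]
Together with \eqref{rho} and $u(y)=u(x)+O(\eps|v|)$, this gives
\[
Xy=(u(x)\cdot v)\,u(y)+O(\eps\la v\ra^2).
\]
Hence we have the pointwise bounds
\begin{equation}\label{point}
|Xq^\sharp|\lesssim\la v\ra^2|Yq|^\sharp,\qquad|\nabla_vq^\sharp|\lesssim|Y'q|^\sharp ,
\end{equation}
and \eqref{perp1} follows from \eqref{shift}.

For \eqref{perp2}, we use \eqref{rho} twice:
\[
\nabla_vq^\sharp=A\times(\nabla q)^\sharp+O\big(\eps\la v\ra|Y'q|^\sharp\big)=A\times\nabla_x(q^\sharp)+O\big(\eps\la v\ra|Y'q|^\sharp\big).
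\]
By \eqref{flux},
\begin{align*}
\la\varphi,Xq^\sharp\ra=-\la\nabla\varphi,\nabla_vq^\sharp\ra
&=-\la\nabla\varphi,A\times\nabla\Pi q^\sharp\ra+O(\|Y'\varphi\|\,\|Y'q\|)\\
&=-\la D\varphi,q^\sharp\ra+O(\|Y'\varphi\|\,\|Y'q\|).
\end{align*}
By \eqref{comm} and \eqref{perp1}, replacing $q^\sharp$ by $q$ in the last line costs $O(\|Y'\varphi\|\,\|Yq\|)$. Finally $-\la D\varphi,q\ra=\la\varphi,Dq\ra$.
\end{proof}

The same density argument allows us to use $q^\sharp$, for any $q\in\cV$, as a test function in \eqref{weak} and in \eqref{defect} below. The second lemma produces a flux along the field lines.

\begin{lem}\label{par}
Let $a(x)$ be Lipschitz with compact support, and let $F=(u(x)\cdot v)\,a^\sharp$. Then $\Pi F=0$ and
\begin{gather}
\|F\|_1+\|XF\|\lesssim\|a\|+\|Ya\|,\label{par1}\\
|\la\varphi,XF+Y_0^*a\ra|\lesssim\|Y'\varphi\|\,(\|a\|+\|Ya\|).\label{par2}
\end{gather}
\end{lem}

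\begin{proof}
Since $(v\times B)\cdot u=0$, we have $|X(u\cdot v)|\lesssim\la v\ra^2$. So \eqref{par1} follows from \eqref{point} and \eqref{shift}.

If $B(x)=0$, then $F(x,\cdot)=0$. Otherwise, the reflection of $v$ in the plane $B(x)^\perp$ preserves $\rho$ and $\gamma$ and changes the sign of $u\cdot v$. It follows that $\Pi F=0$ and
\[
\Pi(vF)=\Pi(w\,a^\sharp),\qquad w(x,v)=\frac{(u\cdot v)^2}{|u|^2}\,u ,
\]
with $w=0$ where $u=0$. As a function of $u$, $w$ is homogeneous of degree one and smooth away from $0$. Hence it is Lipschitz in $x$ with constant $O(|v|^2)$. Moreover $w$ is parallel to $u$, and $\Pi w=u$. The vector field $\xi_v(x)=a(x)w(x,v)$ therefore satisfies
\begin{equation}\label{xi}
|\xi_v|\le|v|^2|a|,\quad|\dv_\mu\xi_v|\lesssim|v|^2(|a|+|Y_0a|),\quad\int\dv_\mu\xi_v\,d\gamma=-Y_0^*a .
\end{equation}

Fix $v$ and define $\varphi_v$ by $\varphi_v(y)=\varphi(x)$, where $y=x+\rho(x,v)$. By \eqref{rho} and the bound on $\nabla V$,
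\begin{gather*}
w(x,v)a(y)=\xi_v(y)+O(\eps|v|^3|a(y)|),\\
\nabla\varphi(x)=(I+O(\eps|v|))\nabla\varphi_v(y),\qquad d\mu(x)=(1+O(\eps|v|))\,d\mu(y).
\end{gather*}
Each error contains a factor $\eps$, which we attach to $\nabla\varphi$. Changing variables and integrating by parts, we obtain
\[
-\int\nabla\varphi\cdot w\,\overline{a^\sharp}\,d\mu=\int\varphi_v\,\overline{\dv_\mu\xi_v}\,d\mu+O\big(\la v\ra^3\|Y'\varphi\|\,\|a\|\big).
\]
By \eqref{shift}, $\|\varphi_v-\varphi\|_{L^2(\mu)}\lesssim|v|\,\|Y'\varphi\|$. We replace $\varphi_v$ by $\varphi$ and integrate against $\gamma$. In view of \eqref{flux} and \eqref{xi}, this gives \eqref{par2}.
\end{proof}

\subsection{Approximation by a function of the position}

\begin{prop}\label{approx}
Let $f\in\cH$, $z\in\mathbb C$ and $\delta\ge0$ satisfy
\begin{equation}\label{defect}
\|f-\Pi f\|\le\delta,\qquad|z\la f,F\ra-\la f,XF\ra|\le\delta\|F\|_1,\quad\forall F\in\cT .
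\end{equation}
If $|z|\le1$, there is $\varphi\in\cV$ such that
\[
\|f-\varphi\|+\|Y\varphi\|+|z|\,\|f\|\lesssim\delta .
\]
If $|z|\ge1$, then $\|f\|\lesssim\delta$.
\end{prop}

\begin{proof}
Assume first that $|z|\le1$, and put $p=\Pi f$. If $F\in\cT$ and $\Pi F=0$, then $|\la f,F\ra|\le\delta\|F\|$, so \eqref{defect} gives
\begin{equation}\label{basic}
|\la p,XF\ra|\le\delta\,(2\|F\|_1+\|XF\|).
\end{equation}

\textbf{Step 1. Regularity at the scale $\eps$.}
For $\psi\in C_0^\infty$, take $F=\eps\,v\cdot Y'\psi$. Then $\Pi F=0$, and $\Pi XF=-L'\psi$ by \eqref{flux}. Since $\eps|B|\le1$,
\[
\|F\|_1+\|XF\|\lesssim\|Y'\psi\|+\sum_{j,k\ge1}\|Y_jY_k\psi\| .
\]
By \eqref{basic} and Lemma~\ref{max},
\begin{equation}\label{step1}
|\la p,L'\psi\ra|\lesssim\delta\,(\|L'\psi\|+\|Y'\psi\|).
\end{equation}
Lemma~\ref{reg} provides $\varphi_1$ with $\|p-\varphi_1\|+\|Y'\varphi_1\|\lesssim\delta$.

\textbf{Step 2. Regularity along the field lines.}
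For $\psi\in C_0^\infty$, put $n=\|L\psi\|+\|Y\psi\|$ and $a=Y_0\psi$. By Lemma~\ref{max}, $\|a\|+\|Ya\|+\|L'\psi\|\lesssim n$. Let $F$ be the function of Lemma~\ref{par} and $G=XF+Y_0^*a$. Then $\|G\|\lesssim n$ by \eqref{par1}, and \eqref{par2} gives
\[
|\la p,G\ra|\le\|p-\varphi_1\|\,\|G\|+|\la\varphi_1,G\ra|\lesssim\delta n .
\]
Also $|\la p,XF\ra|\lesssim\delta n$ by \eqref{basic}. Hence $|\la p,Y_0^*Y_0\psi\ra|\lesssim\delta n$. Adding \eqref{step1}, we get $|\la p,L\psi\ra|\lesssim\delta n$. Lemma~\ref{reg} now provides $\varphi\in\cV$ with $\|f-\varphi\|+\|Y\varphi\|\lesssim\delta$.

\textbf{Step 3. The bound on $|z|\,\|f\|$.}
We may assume $\delta\le\|f\|$. By \eqref{perp1}, the function $F=\varphi^\sharp$ satisfies $\|F-f\|+\|\nabla_vF\|+\|XF\|\lesssim\delta$. In particular $\|F\|_1\lesssim\|f\|$. By \eqref{defect},
\[
|z|\,\|f\|^2\le\|f\|\,\|f-F\|+\|f\|\,\|XF\|+\delta\|F\|_1\lesssim\delta\|f\| .
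\]

\textbf{Step 4. The case $|z|\ge1$.}
Put $\tilde x=|z|x$, $\tilde V(\tilde x)=V(x)+3\log|z|$ and $\tilde B(\tilde x)=B(x)/|z|$. The corresponding transport operator is $\tilde X=X/|z|$. Condition~\ref{cond} holds with the same $M$, because
\[
|\nabla\tilde B|\le M|z|^{-2}\la B\ra\le M\la\tilde B\ra .
\]
Moreover \eqref{defect} holds for $\tilde X$ and $z/|z|$, with the same $\delta$. Step 3 gives $\|f\|\lesssim\delta$.
\end{proof}

\subsection{End of the proof}
Let $\Re z>0$, and put $R_K=1+\|(K+z)^{-1}\|$ and $R_H=1+\|(H+z)^{-1}\|$. For $r\in\cH_0$ and $g\in L^2_0$, set
\begin{align*}
f&=(K+z)^{-1}r,&\delta&=\|r\|+\|\nabla_vf\|,\\
q&=(H^*+\bar z)^{-1}g,&\delta'&=\|g\|+\|Yq\| .
\end{align*}
By \eqref{energy} and \eqref{Hest}, $\|\nabla_vf\|^2\le\|r\|\,\|f\|$ and $\|Yq\|^2\le\|g\|\,\|q\|$. Thus
\begin{equation}\label{dd}
\delta\le2R_K^{1/2}\|r\|,\qquad\delta'\le2R_H^{1/2}\|g\| .
\end{equation}
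By \eqref{weak} and \eqref{energy}, $f$ satisfies \eqref{defect}.

If $|z|\ge1$, Proposition~\ref{approx} gives $\|f\|\lesssim\delta$, and \eqref{Hest} gives $\|q\|\lesssim\delta'$. By \eqref{dd}, $R_K\lesssim1$ and $R_H\lesssim1$, which proves the theorem in this case.

If $|z|\le1$, let $\varphi$ be given by Proposition~\ref{approx}. We have
\[
\|r\|+\|\nabla_vf\|+\|f-\varphi\|+\|Y\varphi\|+|z|\,\|f\|\lesssim\delta
\]
and, by \eqref{Hest} and \eqref{perp1},
\[
\|g\|+\|Yq\|+|z|\,\|q\|+\|q^\sharp-q\|+\|\nabla_vq^\sharp\|+\|Xq^\sharp\|\lesssim\delta' .
\]
Write $\approx$ for equality up to $O(\delta\delta')$. Using these bounds, \eqref{weak} and \eqref{perp2}, we find
\begin{align*}
\la r,q\ra\approx\la r,q^\sharp\ra&=z\la f,q^\sharp\ra-\la f,Xq^\sharp\ra+\la\nabla_vf,\nabla_vq^\sharp\ra\\
&\approx z\la f,q\ra-\la\varphi,Xq^\sharp\ra\\
&\approx z\la\varphi,q\ra-\la\varphi,Dq\ra+\la Y\varphi,Yq\ra\\
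&=\la\varphi,g\ra\approx\la f,g\ra .
\end{align*}
By \eqref{dd}, this means that $\|\Pi(K+z)^{-1}-(H+z)^{-1}\Pi\|\lesssim(R_KR_H)^{1/2}$. In addition, $\|(1-\Pi)(K+z)^{-1}\|\le R_K^{1/2}$ by \eqref{energy}. Therefore
\[
|R_K-R_H|\le\|(K+z)^{-1}-(H+z)^{-1}\Pi\|\le C(R_KR_H)^{1/2}.
\]
So the larger of $R_K,R_H$ is at most $(1+C)^2$ times the smaller one. \qed

\section{Proof of Theorem \ref{formula} and of Corollary \ref{cor}}\label{s4}

Decomposing vectors along $B$ and $B^\perp$, we obtain the pointwise identities
\begin{equation}\label{alg}
|(I\pm B\times)^{-1}\nabla q|^2=|Yq|^2=\min_{j\in\mathbb C^3}\big(|j|^2+|\nabla q-j\times B|^2\big).
\end{equation}
The minimum is attained at $j=A\times\nabla q$.

\subsection{The variational formula}
By \eqref{wei}, the bound $\tau\gtrsim1$ and Theorem~\ref{main}, we have $\tau\asymp1+\Psi(H)^{-1}$. It remains to show that
\[
\tfrac14\Psi(H)\le\Lambda\le3\Psi(H).
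\]

Let $q\in D(H)\cap L^2_0$ with $\|q\|=1$, and put $j=-(I+B\times)^{-1}\nabla q$. Then $\nabla q-j\times B=-j$ and $\dv_\mu j=Hq$. Moreover $\|j\|^2=\|Yq\|^2\le\|(H-i\kappa)q\|$. This proves the upper bound.

For the lower bound we may assume $R=\Psi(H)^{-1}<\infty$. Let $(q,j,\kappa)$ give a finite value $\eta$ in \eqref{defL}. Then $q\in\cV$ by \eqref{alg}. For $\psi\in C_0^\infty$, put $j'=(I-B\times)^{-1}\nabla\psi$, so that $B\times j'=j'-\nabla\psi$. We have
\begin{align*}
\la Yq,Y\psi\ra+\la Dq,\psi\ra=\la\nabla q,j'\ra
&=\la\nabla q-j\times B,j'\ra+\la j,B\times j'\ra\\
&=\la\nabla q-j\times B+j,j'\ra+\la\dv_\mu j,\psi\ra .
\end{align*}
Since $\|j'\|=\|Y\psi\|$, the equality of the first and last expressions extends to all $\psi\in\cV$. The operator $H^*+i\kappa$ has an inverse of norm at most $R$ on $L_0^2$. Take $\psi=(H^*+i\kappa)^{-1}q$. Then $\|\psi\|\le R$ and $\|Y\psi\|^2\le R$, and
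\[
1=\la\nabla q-j\times B+j,j'\ra+\la\dv_\mu j-i\kappa q,\psi\ra\le\sqrt{2\eta R}+\eta R .
\]
Hence $\eta R\ge1/4$. \qed

\subsection{Proof of Corollary \ref{cor}}
By \eqref{alg}, $\Lambda\ge1/P$. The choice $j=A\times\nabla q$, $\kappa=0$ has $\dv_\mu j=Dq$, so \eqref{comm} gives
\begin{equation}\label{test}
\Lambda\le\frac{\|Yq\|^2}{\|q\|^2}+C\,\frac{\|Y'q\|}{\|q\|},\qquad\forall q\in\cV\cap L^2_0,\ q\ne0 .
\end{equation}
Thus $\Lambda\le P^{-1}+CP^{-1/2}$, and i) follows from Theorem~\ref{formula}.

For ii), put $q'=q\circ\Phi^{-1}$ and $j'=(D\Phi\,j)\circ\Phi^{-1}$. Then
\[
(\nabla q'-j'\times B')\circ\Phi=(D\Phi)^{-T}(\nabla q-j\times B),\qquad(\dv_{\mu'}j')\circ\Phi=\dv_\mu j .
\]
So $\Lambda'\le C\Lambda$, and the converse follows by symmetry. \qed

\section{Proof of Theorem \ref{strong}}\label{s5}

In this section constants depend on $V$ and $B_0$. Let $Z=B_0\cdot\nabla$, and let $\phi_t$ be its flow, which preserves Lebesgue measure. The density of $\mu$ is bounded above and below, and
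\[
\|Y'q\|\asymp\lambda^{-1}\|\nabla q\|,\qquad\|Y_0q\|\asymp\|Zq\| .
\]

\subsection{The general bounds}
The Poincar\'e inequality on $\T^3$ gives $P\lesssim\lambda^2$, hence $\tau(\lambda)\lesssim\lambda^2$.

For the lower bound we may assume that $\lambda$ is large, since $\tau\gtrsim1$. Let $T$ be large and $q_0(x)=(1-T\operatorname{dist}(x,0))_+$. For $S>0$, define
\begin{equation}\label{avg}
Q_S=\int_{-S}^Sq_0\circ\phi_t\,dt,\qquad q_S=\int_{-S}^S\Big(1-\frac{|t|}S\Big)q_0\circ\phi_t\,dt .
\end{equation}
Since $q_0\ge0$, we have
\begin{equation}\label{avg2}
q_S\ge\tfrac12Q_{S/2},\qquad|Zq_S|\le Q_S/S .
\end{equation}
The function $Q_T$ is the sum of two translates of $Q_{T/2}$ by the flow. Hence $\|Zq_T\|\lesssim T^{-1}\|q_T\|$.

The support of $q_T$ is covered by the images of a ball of radius $C/T$ under the maps $\phi_{n/T}$, $|n|\le T^2+1$. Its measure is therefore $O(1/T)$, and $q=q_T-\int q_T\,d\mu$ satisfies $\|q\|\gtrsim\|q_T\|\gtrsim T^{-2}$. Finally $|\nabla q_T|\le e^{CT}$. For $T=c\log\lambda$ with $c$ small, we get $\|Y'q\|\lesssim\lambda^{-1/2}\|q\|$, and \eqref{test} gives $\Lambda\lesssim(\log\lambda)^{-2}$. This proves i).

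\subsection{The pressure criterion}
Let $p$ be a pressure with current $J$, normalized so that $p\in L^2_0$ and $\|p\|=1$. The triple $(q,j,\kappa)=(p,J/\lambda,0)$ gives $\Lambda\le\lambda^{-2}\|J\|^2$. Hence $\tau(\lambda)\gtrsim\lambda^2$.

Conversely, suppose that $\tau(\lambda_n)\ge c\lambda_n^2$ for some $c>0$ and a sequence $\lambda_n\to\infty$. By Theorem~\ref{formula}, there are triples $(q_n,j_n,\kappa_n)$ with value $O(\lambda_n^{-2})$ in \eqref{defL}. Put $J_n=\lambda_nj_n$ and $\omega_n=\lambda_n\kappa_n$. Then $J_n$ is bounded in $L^2$, and
\[
\nabla q_n-J_n\times B_0\to0,\qquad\dv_\mu J_n-i\omega_nq_n\to0\qquad\text{in }L^2 .
\]
The first relation shows that $q_n$ is bounded in $H^1$. Pairing the second with $q_n$ shows that $\omega_n$ is bounded. By Rellich's theorem, a subsequence yields $q\in H^1\cap L^2_0$ with $\|q\|=1$, a complex field $J\in L^2$ and $\omega\in\R$ such that
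\[
J\times B_0=\nabla q,\qquad\dv_\mu J=i\omega q .
\]
If $\omega=0$, the real or the imaginary part of $q$ is a pressure.

Let $\omega\ne0$. With the bilinear dot product, $J\cdot\nabla q=0$, and $J\cdot\nabla\bar q=J\cdot(\bar J\times B_0)$ is purely imaginary. Put
\[
p=(1+|q|^2)^{1/2},\qquad J'=\Re(\bar qJ/p).
\]
Then $J'\in L^2$ and $J'\times B_0=\nabla p$. By the chain rule, $\nabla(\bar q/p)=c_1\nabla\bar q+c_2\nabla q$ with $c_1,c_2$ bounded and $c_1$ real. Therefore
\[
\dv_\mu J'=\Re\big(i\omega|q|^2/p+c_1\,J\cdot\nabla\bar q\big)=0 .
\]
If $p$ were constant, we would have $|q|=1$ and $\nabla\bar q=-\bar q^{\,2}\nabla q$. This would give $i\omega=-\int J\cdot\nabla\bar q\,d\mu=0$. So $p$ is a pressure, and ii) is proved.

\subsection{A field with logarithmic relaxation time}
We use the following result.

\begin{thm}[Elgindi--Liss--Mattingly \cite{ELM}]
There are Lipschitz functions $a_1,a_2:\T\to\R$ such that the composition $\Theta$ of the two shears $(x_1,x_2)\mapsto(x_1+a_1(x_2),x_2)$ and $(x_1,x_2)\mapsto(x_1,x_2+a_2(x_1))$ is exponentially mixing: for all $g_1,g_2\in C^1(\T^2)$ of mean zero and all $n\ge0$,
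\[
\Big|\int_{\T^2}g_1\,(g_2\circ\Theta^n)\Big|\le Ce^{-cn}\|g_1\|_{C^1}\|g_2\|_{C^1}.
\]
\end{thm}

Let $V=0$ and $B_0=(\chi_1(x_3)a_1(x_2),\,\chi_2(x_3)a_2(x_1),\,1)$. Here $\chi_1,\chi_2\in C_0^\infty(0,1)$ have integral one and are supported in disjoint intervals, ordered so that the return map to $\{x_3=0\}$ is $\Theta$. This field is Lipschitz, divergence free and nowhere zero.

For a smooth function $q$ of mean zero, put $g_t(x')=q(\phi_t(x',0))$, $x'\in\T^2$, and $g=\int_0^1g_t\,dt$. Then $g$ has mean zero, $\|\nabla g\|\lesssim\|\nabla q\|$, and $\|g_t-g\|\le\|Zq\|$ for $0\le t\le1$. Since $g_1=g_0\circ\Theta$,
\[
\|q\|\le\|g\|+\|Zq\|,\qquad\|g\circ\Theta^n-g\|\le2n\|Zq\| .
\]
Let $h$ be the part of the Fourier series of $g$ with frequencies at most $\lambda$. Then $\|g-h\|\lesssim\lambda^{-1}\|\nabla q\|$ and $\|h\|_{C^1}\lesssim\lambda^2\|h\|$. For some $n\lesssim\log\lambda$ we thus have $|\la h\circ\Theta^n,h\ra|\le\frac12\|h\|^2$, and so
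\[
\|h\|\le\|h\circ\Theta^n-h\|\le2n\|Zq\|+2\|g-h\| .
\]
Hence $\|q\|\lesssim(\log\lambda)\|Yq\|$. By Corollary~\ref{cor}, $\tau(\lambda)\lesssim(\log\lambda)^2$. This completes the proof of Theorem~\ref{strong}. \qed

\subsection{Application to fields with invariant tori}

\begin{prop}\label{tori}
Let $V=0$, and consider smooth divergence free fields $B_0$ without zeros on $\T^3$.
\begin{enumerate}
\item[i)] Suppose that an open subset of $\T^3$ has smooth coordinates $(\vartheta,s)\in\T^2\times(0,1)$. Suppose that, for all $s$ in a set $E$ of positive measure, $B_0$ is tangent to $\T^2\times\{s\}$ and has a constant Diophantine slope there. Then $\tau(\lambda)\asymp\lambda^2$.
\item[ii)] There is a field $B_0$, tangent to all the tori $\{x_3=\mathrm{const}\}$, for which $\tau(\lambda)=o(\lambda^2)$ although $P\asymp\lambda^2$.
\end{enumerate}
\end{prop}

The hypothesis of i) is the configuration produced by KAM theory \cite{Po}. Nothing is required between the tori.

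\begin{proof}
Write $dx=m(\vartheta,s)\,d\vartheta\,ds$, the coordinates being positively oriented. Suppose that $mB_0=\varpi(s)\cdot\partial_\vartheta$ on the tori under consideration, and let $e=(\varpi_2,-\varpi_1)/|\varpi|^2$. For $p=p(s)$, the solutions of $J\times B_0=\nabla p$ on these tori are $J=p'(s)\,e\cdot\partial_\vartheta+\alpha B_0$. The equation $\dv J=0$ reads $\varpi\cdot\partial_\vartheta\alpha=-p'\,e\cdot\partial_\vartheta m$, that is,
\begin{equation}\label{mde}
\hat\alpha(k,s)=-p'(s)\,\frac{e\cdot k}{\varpi\cdot k}\,\hat m(k,s),\qquad k\in\mathbb Z^2\setminus\{0\}.
\end{equation}

i) We discard the countably many isolated points of $E$. On the remaining tori, the $s$-component of $mB_0$ vanishes together with its $s$-derivative. So $mB_0$ is a divergence free field on $\T^2$ with constant irrational slope, and hence a constant $\varpi(s)$. By the Diophantine condition, \eqref{mde} with $p'=1$ defines a function $\alpha_0(\cdot,s)\in L^2(\T^2)$ of mean zero, measurable in $s$. Its norm is bounded on some compact set $E'\subset E$ of positive measure. Choose $p'$ bounded, nonzero, supported in $E'$ and of integral zero, and put $p(s)=\int_0^sp'$ and $\alpha=p'\alpha_0$. Extended by zero, $p$ and $J$ solve \eqref{mhd}.

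ii) Let $\varpi=(1,\ell)$ with $\ell$ a Liouville number. Choose $k_n\in\mathbb Z^2$ with $2\le|k_1|<|k_2|<\cdots$ and $|\varpi\cdot k_n|\le|k_n|^{-n}$. The function
\[
m(\vartheta)=1+\tfrac12\sum_{n\ge1}|k_n|^{-n}\cos(2\pi k_n\cdot\vartheta)
\]
is smooth and positive, with integral one. By Moser's theorem \cite{Mo}, there are global smooth coordinates $\vartheta$ on $\T^2$ with $dx_1dx_2=m\,d\vartheta$. Take $s=x_3$ and $B_0=m^{-1}\varpi\cdot\partial_\vartheta$. The flow is ergodic on each torus, so a pressure depends only on $s$. By \eqref{mde}, $|\hat\alpha(k_n,s)|\ge|p'(s)|\,|e\cdot k_n|/4$ for almost every $s$, and $|e\cdot k_n|\to\infty$. Hence $\alpha\in L^2$ forces $p'=0$, and there is no pressure. On the other hand, $q=\cos2\pi x_3$ in \eqref{poinc} gives $P\gtrsim\lambda^2$.
\end{proof}

\section{Proof of Theorem \ref{nogap}}\label{s6}

Suppose that $\tau<\infty$, so that \eqref{poinc} holds. We show that every field line must then reach a fixed compact set quickly, which contradicts the conservation of flux.

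Let $\phi_t$ now be the flow of the bounded Lipschitz field $u$. Since $\dv B=0$, it preserves the measure $\nu=\la B\ra dx$. We have $\mu=e^{-U}\nu$, where $U=V+\log\la B\ra$ satisfies $|\nabla U|\le2M$. The function $V$ is bounded below, because it is Lipschitz and $e^{-V}$ is integrable. Hence $U\to\infty$ at infinity.

\textbf{Step 1. Descent along field lines.}
We claim that there are $T$ and $R_0$ such that
\begin{equation}\label{descent}
U(x_0)>R_0\ \Longrightarrow\ \min_{|t|\le T}U(\phi_t(x_0))\le U(x_0)-1 .
\end{equation}
Let $S_0\ge\max(2,16\sqrt{2P})$ and $T>S_0$ be powers of two. Take $q_0(x)=(1-|x-x_0|/r)_+$. Here $r=r(T,M)\le1$ is so small that orbits starting in the support of $q_0$ stay within distance one of the orbit of $x_0$ for $|t|\le T$. Define $Q_S$ and $q_S$ by \eqref{avg}. They satisfy \eqref{avg2} with $Z=Y_0$.

Let $S_0\le S\le T$, and let $|x_0|$ be large. The support of $q_S$ has $\mu$-measure at most $1/2$, so \eqref{poinc} gives $\|q_S\|^2\le2P\|Yq_S\|^2$. Therefore
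\[
\|Q_{S/2}\|\le2\sqrt{2P}\,\big(S^{-1}\|Q_S\|+\|\eps\nabla q_S\|\big).
\]
With constants depending on $T$ and $M$, we have $\|\nabla q_S\|\le Ce^{-V(x_0)/2}\le C'\|Q_1\|$. Since $\eps\to0$ at infinity, $2\sqrt{2P}\,\|\eps\nabla q_S\|\le\frac12\|Q_1\|\le\frac12\|Q_{S/2}\|$ when $|x_0|$ is large enough. We obtain $\|Q_S\|\ge4\|Q_{S/2}\|$, and by iteration
\begin{equation}\label{grow}
\|Q_T\|\ge(T/S_0)^2\|Q_1\| .
\end{equation}

Suppose that the conclusion of \eqref{descent} fails. Then $U\ge U(x_0)-1-2M$ on the support of $Q_T$, while $U\le U(x_0)+4M$ on the support of $Q_1$. The function $Q_T$ is a sum of $T$ translates of $Q_1$ by the flow, all with the same norm in $L^2(\nu)$. Hence $\|Q_T\|\le C(M)\,T\|Q_1\|$. If $T$ was chosen larger than $C(M)S_0^2$, this contradicts \eqref{grow}. The claim is proved.

\textbf{Step 2. Conservation of flux.}
By iterating \eqref{descent}, we see that the orbit of any point of $\{U\le R\}$, $R>R_0$, meets $\{U\le R_0\}$ at a time $t$ with $|t|\le(R-R_0+1)T$. So $\{U\le R\}$ is covered by $O(R)$ images of the compact set $\{U\le R_0+2M\}$ under the maps $\phi_n$, $n\in\mathbb Z$. This gives $\nu\{U\le R\}=O(R)$ as $R\to\infty$. But $U$ is Lipschitz, so $\{U\le R\}$ contains a ball of radius $cR$, and $\nu\ge dx$. This is a contradiction. \qed

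\appendix
\section{Maximal accretivity}\label{app}

The argument is that of \cite[Proposition 5.5]{HN}, adapted to rough fields in \cite{K2,HK}. We recall it for completeness. Accretivity on $C_0^\infty$ is clear. Let $h\in\cH$ be orthogonal to $(K+1)C_0^\infty$. Then
\[
(-X-\Delta_v+v\cdot\nabla_v+1)h=0
\]
in the sense of distributions. For a real $\chi\in C_0^\infty$, it follows that $(v\cdot\nabla_x+\Delta_v)(\chi h)\in L^2_xH^{-1}_v$. We mollify in $(x,v)$. By Friedrichs' lemma, the commutator with $v\cdot\nabla_x$ tends to zero in $L^2$. The energy estimate then gives $\nabla_v(\chi h)\in L^2$, and the same mollification justifies the identity
\[
\|\chi h\|^2+\|\nabla_v(\chi h)\|^2=\|h\nabla_v\chi\|^2-\la\chi(X\chi)h,h\ra .
\]
Take $\chi=\theta(|x|/R^2)\,\theta(|v|/R)$, without the first factor on the torus. The magnetic term annihilates $\chi$, so $|X\chi|+|\nabla_v\chi|=O(1/R)$. Letting $R\to\infty$ gives $h=0$. Thus $K$ is maximally accretive. The same cut-offs show that $1$ and $|v|^2$ belong to $D(K)$. Since $K1=K^*1=0$, the space $\cH_0$ reduces $K$.

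\end{document}
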